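# A Two-Slot Proof of the Degrees of Freedom of the Fully-Connected Y Channel

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lee and Heath showed that $K$ half-duplex single-antenna users, who exchange unicast messages over a fully-connected network with a half-duplex relay having $N\ge K-1$ antennas, have $K/2$ sum degrees of freedom (DoF). This paper gives a short, self-contained proof. All users transmit in one slot, and the relay forwards a linear function of what it heard in the next. The relay matrix is explicit, and it works because the differences of $K$ numbers around a cycle add up to zero. The scheme treats even and odd $K$ alike and needs no symbol extension, direct link, or channel knowledge at the transmitting users. The converse rests on the fact that at most one complex dimension enters or leaves a user in each slot.

## I. Introduction

In the Y channel, every user has a separate message for every other user and a relay assists the exchange. Lee and Heath [1] studied the half-duplex version with direct links. Their main theorem states that the sum-DoF is $K/2$ when the users have one antenna and the relay has at least $K-1$. Their scheme spans $2K-2$ slots. It uses $K(K-1)$ beamformers in each of $K-2$ relay slots, and it needs a rank argument to show that every user can solve $K-1$ equations collected from the direct links and the relay. Their converse lists six network states and bounds a linear program. The approach was extended to several relays in [2].

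Work on networks without direct links offers other routes to achievability. For even $K$, the users can be paired and the interference between pairs nulled, as in multi-pair two-way relaying [3]. For odd $K$, a pairing leaves one user idle. Generalized signal alignment [4] covers every $K$ with $K-1$ relay antennas. For single-antenna users it relies on a $(K-1)$-symbol extension, a projection and a beamformer for every pair, and channel-dependent precoders at the users.

Two further lines of work are the closest to ours. In wireless MIMO switching [5], [6], a relay realizes a permutation of the users in two slots, and self-interference is left for the users to cancel. The zero-forcing construction there inverts $K\times K$ channel matrices and so takes $K$ antennas. A version with $K(K-2)+1$ single-antenna relays appears in [7]. Chaaban and Sezgin [8] showed that a cycle of $\ell$ messages occupies only $\ell-1$ relay dimensions, using multi-antenna users that diagonalize their channels by precoding. We take the two-slot protocol from [5], [6] and the saving of one dimension on a cycle from [8]. The DoF of MIMO switching is also the subject of [9], whose text we could not consult. We therefore claim no priority for the feasibility of switching with $K-1$ antennas.

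The contribution of this paper is a simpler proof of the theorem of [1], in two parts.

- **Achievability:** After a rescaling that only the relay needs to know, the uplink vectors sum to zero and so do the downlink vectors. One matrix then shows each user its own symbol and one desired symbol, and nothing else. The user decodes by one subtraction.
- **Converse:** We use the same cuts as [1], but add the two directions slot by slot. This removes the network states and the linear program.

Section II gives the model, and Section III illustrates the scheme for three users. Section IV proves the theorem and does not depend on Section III. Section V concludes the paper.

We write $\mathbf X^*$ for the conjugate transpose, $\|\mathbf X\|_F$ for the Frobenius norm, $\mathsf h(\cdot)$ for differential entropy, and $\log^+x=\max\{\log x,0\}$. User indices, including those in the Kronecker symbol $\delta_{k,\ell}$, are taken modulo $K$.

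## II. System Model

We use the model of [1]. There are $K\ge2$ single-antenna users and a relay with $N$ antennas. For $\ell\ne k$, user $\ell$ has a message $W_{k,\ell}$ of rate $R_{k,\ell}$ for user $k$. The messages are independent and uniform.

In each slot a node either transmits or listens, and a listening node has input zero. In slot $n$, a listening user $k$ and a listening relay receive

$$
y_k[n]=\sum_{\ell\ne k}h_{k,\ell}[n]x_\ell[n]+\mathbf g_k^*[n]\mathbf x_{\rm R}[n]+z_k[n],
$$

$$
\mathbf y_{\rm R}[n]=\sum_{\ell}\mathbf h_\ell[n]x_\ell[n]+\mathbf z_{\rm R}[n].
$$

The noise samples are independent $\mathcal{CN}(0,1)$. The channel coefficients are i.i.d. with a continuous distribution, and their magnitudes lie between a positive minimum and a finite maximum $h_{\max}$. The inputs satisfy $\mathbb E|x_\ell[n]|^2\le P$ and $\mathbb E\|\mathbf x_{\rm R}[n]\|^2\le P$. The channel coefficients are available to the relay and to the users' decoders.

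For the converse we allow more. Every node may know all coefficients in advance and may adapt its input to what it has heard. The transmit/listen schedule, which is fixed in [1], may depend on the coefficients, though not on the messages or the noise.

Rates are achievable if the error probability can be made to vanish as the block length grows. Let $C_\Sigma(P)$ be the supremum of achievable sum-rates. The maximum sum-DoF is

$$
d_{\rm sum}=\lim_{P\to\infty}\frac{C_\Sigma(P)}{\log P}.
$$

## III. Motivating Example

Let $K=3$ and $N=2$, and ignore noise and power. We deliver three symbols around the cycle $1\to2\to3\to1$ in two slots.

*1) Phase One (Multiple Access):* User $\ell$ sends $s_\ell$. The three uplink vectors lie in $\mathbb C^2$, so $a_1\mathbf h_1+a_2\mathbf h_2+a_3\mathbf h_3=\mathbf 0$, where generically no $a_\ell$ is zero. With $u_\ell=s_\ell/a_\ell$,

$$
\mathbf y_{\rm R}=(u_1-u_3)\,a_1\mathbf h_1+(u_2-u_3)\,a_2\mathbf h_2 .
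$$

The relay cannot recover the symbols, but it learns every difference $u_k-u_\ell$.

*2) Phase Two (Relay Broadcast):* The downlink vectors are also dependent, so the received signals always satisfy a relation $b_1y_1+b_2y_2+b_3y_3=0$, generically with no $b_k$ zero. With two antennas the relay can prescribe two of these signals. It chooses

$$
b_1y_1=u_3-u_1,\qquad b_2y_2=u_1-u_2 .
$$

The relation then forces $b_3y_3=u_2-u_3$, which is exactly what user 3 needs.

*3) Decoding:* Each user cancels its own symbol and is left with that of its predecessor. This gives $3/2$ DoF.

## IV. DoF of the $K$-User Fully-Connected Y Channel

**Theorem 1** (Lee and Heath [1]). *If $N\ge K-1$, then $d_{\rm sum}=K/2$. This value is attained with $\frac1{2(K-1)}$ DoF for each of the $K(K-1)$ messages.*

### A. Converse

**Lemma 1.** *Let $c=(K+1)(K+N)h_{\max}^2$. For every user $k$, achievable rates satisfy*

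$$
\sum_{\ell\ne k}\left(R_{k,\ell}+R_{\ell,k}\right)\le\log(1+cP).
$$

The reason is that in each slot user $k$ either sends one scalar or hears one scalar. The Appendix gives the proof.

Summing over $k$ counts every message twice. Hence $2C_\Sigma(P)\le K\log(1+cP)$, and

$$
\limsup_{P\to\infty}\frac{C_\Sigma(P)}{\log P}\le\frac K2 .
$$

### B. Achievability

The relay matrix comes from the following lemma.

**Lemma 2.** *Let $\mathbf h_1,\dots,\mathbf h_K$ and $\mathbf g_1,\dots,\mathbf g_K$ be two families in $\mathbb C^{K-1}$, in each of which any $K-1$ vectors are linearly independent. For each $j\in\{1,\dots,K-1\}$ there is a matrix $\mathbf V$ such that $\mathbf g_k^*\mathbf V\mathbf h_\ell\ne0$ if and only if $\ell\in\{k-j,\,k\}$.*

*Proof:* Each family satisfies a linear relation. No coefficient of the relation is zero, since any $K-1$ of the vectors are independent. Multiplying the vectors by nonzero scalars changes neither the hypothesis nor the conclusion, so we may assume

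$$
\sum_{\ell}\mathbf h_\ell=\mathbf 0,\qquad \sum_k\mathbf g_k=\mathbf 0 .
$$

The first $K-1$ vectors of each family form a basis. There is thus a unique $\mathbf V$ with

$$
\mathbf g_k^*\mathbf V\mathbf h_\ell=\delta_{\ell,k-j}-\delta_{\ell,k}\tag{1}
$$

for $1\le k,\ell\le K-1$. Explicitly, $\mathbf V=\mathbf G^{-1}\mathbf D\mathbf H^{-1}$, where $\mathbf G$ has rows $\mathbf g_1^*,\dots,\mathbf g_{K-1}^*$, $\mathbf H$ has columns $\mathbf h_1,\dots,\mathbf h_{K-1}$, and $\mathbf D$ holds the right-hand sides.

Both sides of (1) sum to zero over $\ell=1,\dots,K$, so (1) extends to $\ell=K$. Both sides also sum to zero over $k=1,\dots,K$, so it extends to $k=K$. ∎

Switch off all but $K-1$ relay antennas, fix $j$, and let $P\ge1$. Divide time into frames of two slots. Within a frame, $\mathbf h_\ell$ denotes the uplink vectors of the first slot and $\mathbf g_k$ the downlink vectors of the second. They satisfy the hypothesis of Lemma 2 almost surely, because a determinant of independent continuous entries vanishes with probability zero.

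*1) Phase One (Multiple Access):* Each user $\ell$ sends a symbol $s_\ell$ of its codeword for $W_{\ell+j,\ell}$, with $|s_\ell|^2\le P$. The relay hears

$$
\mathbf y_{\rm R}=\sum_\ell\mathbf h_\ell s_\ell+\mathbf z_{\rm R}.
$$

Given the channels, $\mathbb E\|\mathbf y_{\rm R}\|^2\le c'P$ with $c'=(K-1)(K^2h_{\max}^2+1)$.

*2) Phase Two (Relay Broadcast):* The relay takes $\mathbf V$ from Lemma 2, scales it so that $\|\mathbf V\|_F^2=1/c'$, and sends $\mathbf V\mathbf y_{\rm R}$. This meets the power constraint. Note that $\mathbf V$ is a function of the channels of the frame and does not depend on $P$. All users listen, and user $k$ receives

$$
y_k=(\mathbf g_k^*\mathbf V\mathbf h_{k-j})\,s_{k-j}+(\mathbf g_k^*\mathbf V\mathbf h_k)\,s_k+\mathbf g_k^*\mathbf V\mathbf z_{\rm R}+z_k.\tag{2}
$$

*3) Decoding:* User $k$ subtracts the term in $s_k$ and divides by the coefficient of $s_{k-j}$. It obtains $\tilde y_k=s_{k-j}+w_k$, where, given the channels, $w_k\sim\mathcal{CN}(0,1/\rho_k)$ with

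$$
\rho_k=\frac{|\mathbf g_k^*\mathbf V\mathbf h_{k-j}|^2}{1+\|\mathbf V^*\mathbf g_k\|^2}.
$$

The gain $\rho_k$ is positive almost surely, is i.i.d. across frames, and does not depend on $P$.

This is an interference-free memoryless fading channel whose state is known to the decoder. By the point-to-point coding theorem [10], codewords drawn from a given input distribution achieve every rate below $I(s_{k-j};\tilde y_k\mid\rho_k)$ per frame. Take the input uniform on the disc $|s|^2\le P$. For a given value of $\rho_k$, the mutual information is nonnegative and is at least

$$
\mathsf h(s_{k-j})-\mathsf h(w_k)=\log(\pi P)-\log(\pi e/\rho_k).
$$

Every rate below $\mathbb E\log^+(\rho_kP/e)$ per frame is therefore achievable. Since $\rho_k>0$ almost surely, Fatou's lemma gives

$$
\liminf_{P\to\infty}\frac{\mathbb E\log^+(\rho_kP/e)}{\log P}\ge1 .
$$

Thus $K$ messages each receive one DoF every two slots, for a total of $K/2$. Sharing time equally among $j=1,\dots,K-1$ gives every message $\frac1{2(K-1)}$ DoF. Together with the converse, this proves Theorem 1. ∎

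*Remark 1 (Channel knowledge):* The rescaling in Lemma 2 is part of the relay's computation, and the users encode without channel knowledge. To decode, a user needs only the two effective coefficients in (2) and the noise level. Effective coefficients are also required in [1, Remark 1]. Here they depend on the uplink as well as the downlink.

*Remark 2 (Delay and connectivity):* A frame has two slots for every $K$, compared with $2K-2$ in [1]. No user listens while another user transmits, so the direct links play no role. Time variation is not used either: for constant channels satisfying the hypothesis of Lemma 2, $\rho_k$ is a positive constant and the same proof applies.

## V. Conclusion

We gave a short proof that the half-duplex fully-connected Y channel with $N\ge K-1$ relay antennas has $K/2$ sum-DoF. The upper bound holds because each user handles one scalar per slot and each message involves two users. The bound is met because a relay with $K-1$ antennas can observe the differences of $K$ suitably scaled symbols and can deliver any $K$ suitably scaled values that sum to zero. Cyclic differences meet both requirements.

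## Appendix: Proof of Lemma 1

We derive the standard cut-set bound [10] in the form needed here. Consider a code of length $T$, and let $\mathcal H$ denote all channel coefficients of the block. Given $\mathcal H$, the schedule is fixed.

Split the nodes into two sets $A$ and $B$. Let $W_A$ and $W_B$ be the messages originating in each, and let $R_{A\to B}$ be the total rate from $A$ to $B$. The signals $\mathbf y_B[n]$ heard in $B$ are the sum of three terms: a contribution $\mathbf u[n]$ from the transmitters in $A$, the noise $\mathbf z_B[n]$, and a contribution from the transmitters in $B$. The last term is determined by $W_B$, $\mathbf y_B^{n-1}$ and $\mathcal H$. Fano's inequality and the chain rule give

$$
\begin{aligned}
TR_{A\to B}-o(T)&\le I(W_A;\mathbf y_B^T\mid W_B,\mathcal H)\\
&\le\sum_{n=1}^T\Big[\mathsf h(\mathbf u[n]+\mathbf z_B[n]\mid\mathcal H)-\mathsf h(\mathbf z_B[n]\mid\mathcal H)\Big].
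\end{aligned}\tag{3}
$$

In the second step, we subtract the contribution of $B$ and drop conditioning in the first entropy. In the second entropy, we further condition on all inputs of slot $n$, which leaves only the noise.

Add (3) for $A=\{k\}$ and for $B=\{k\}$. Fix a slot $n$ and a value of $\mathcal H$.

- If user $k$ transmits, the term for $B=\{k\}$ is zero. For $A=\{k\}$, the vector $\mathbf u[n]$ is $x_k[n]$ times a fixed vector.
- If user $k$ listens, the term for $A=\{k\}$ is zero. For $B=\{k\}$, $\mathbf u[n]$ is a scalar.

So only one term remains, and its $\mathbf u[n]$ lies on a fixed complex line. The noise orthogonal to that line contributes equally to both entropies. By the Gaussian maximum-entropy bound on the line, the term is at most $\log\big(1+\mathbb E[\|\mathbf u[n]\|^2\mid\mathcal H]\big)$.

In both cases $\|\mathbf u[n]\|^2\le(K+N)h_{\max}^2\|\mathbf x[n]\|^2$, where $\mathbf x[n]$ stacks all inputs and satisfies $\mathbb E\|\mathbf x[n]\|^2\le(K+1)P$. Averaging over $\mathcal H$ with Jensen's inequality shows that each slot contributes at most $\log(1+cP)$. Dividing by $T$ and letting $T\to\infty$ proves the lemma. ∎
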